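\documentclass[reprint,amsmath,amssymb,aps,pra]{revtex4-2}
\usepackage{bm}
\usepackage{hyperref}

\begin{document}

\title{Spin-Resolved Imaging in Unknown Magnetic Environments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dispersive images of ultracold atoms depend on the magnetic field at every point along the line of sight. A recent proposal removes the resulting aberrations with a phase mask computed from a map of the field. We show that, in the model behind that proposal, no post-processing can recover arbitrary Zeeman populations once the field inclination varies along a ray. We then give a reconstruction that recovers them without a field map. It is a fixed linear combination of log-determinants of the Jones matrix at $n$ detunings, and it holds at any optical thickness, with the full hyperfine and Zeeman structure. The field direction is arbitrary. Around all but isolated field strengths there is a range of magnitudes over which the systematic error in every population decreases exponentially with $n$. For spin-1 sodium or rubidium in the linear Zeeman regime, any range bounded away from zero is allowed. For the total density, any range is allowed and the optimal error has a closed form. We also derive the image displacement in a Ioffe--Pritchard trap analytically.
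\end{abstract}

\maketitle

\section{Introduction}

The column density of each Zeeman sublevel is a basic observable in experiments on spinor gases. Stern--Gerlach separation measures these populations relative to the local magnetic field, but only after the cloud has been released~\cite{Stenger}. Phase-contrast imaging~\cite{Higbie}, Faraday imaging~\cite{Kaminski,Gajdacz} and spin-dependent off-axis holography (SOAH)~\cite{Smits,Blaznik2024} leave the cloud in place. They measure the spin relative to the probe, however, so an inhomogeneous field becomes part of the image.

Several approaches to the spin and field dependence are known. Carusotto and Mueller related the image of an optically thin spin-1 cloud in zero field to its density, spin and nematic order in the laboratory frame~\cite{Carusotto}. When the field is known, its effect can be included in a numerical model~\cite{Keaveney,Liu}. Givon \emph{et al.} found a magic frequency at which the absorption of linearly polarized light is independent of the field direction~\cite{Givon}. This applies in weak fields and yields the total population of a hyperfine level. Probes with several colors have been developed to measure population differences between hyperfine states~\cite{Saffman}.

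The closest work is that of Blaznik, van Oosten and van der Straten~\cite{Blaznik2025}. They observed a temperature-dependent displacement between the $\sigma^+$ and $\sigma^-$ images of a magnetically trapped cloud and attributed it to the local tilt of the field. They also proposed a Fourier-space phase mask as a correction for any known field. Their model treats the two circular polarizations independently and neglects the Zeeman shifts.

In this paper, we drop both approximations, together with the need to know the field geometry. The phase of the determinant of the Jones matrix is exactly linear in the densities, and a suitable combination of a $\pi$ and a $\sigma$ transition removes the field direction from it. The Zeeman shifts allow this combination to be selected for one sublevel at a time. The resulting error bounds are Eqs.~(\ref{Eq:order}) and (\ref{Eq:exp}) for individual sublevels and Eq.~(\ref{Eq:total}) for the total density. To our knowledge, no earlier scheme recovers the local Zeeman populations with a controlled error when the field direction is unknown and varies along the line of sight.

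We finally apply the framework to the trap of Ref.~\cite{Blaznik2025} and discuss noise. The work is analytical, and no new measurements or simulations are reported.

\section{Imaging Method}

An alkali cloud is probed along the $y$-axis, on the D$_2$ line unless stated otherwise. One SOAH exposure yields the complex fields of both circular components of the transmitted probe. Two exposures with orthogonal linear input polarizations therefore yield the full $2\times2$ Jones matrix $J(x,z)$, as in Jones phase microscopy~\cite{Wang}. All four recorded fields are nonzero outside the cloud, which fixes their phase offsets. In each pixel we form
\begin{equation}\label{Eq:Phi}
\Phi=-i\ln\det J ,
\end{equation}
unwrapped from the edge of the image, where it vanishes. Birefringent optics that act pointwise multiply $\det J$ by a factor that an empty reference image removes. A lateral offset between the two detection channels must still be calibrated.

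The measurement is repeated at $n$ distinct detunings $\delta_j$, within a time in which the cloud does not change. The reconstructed image is
\begin{equation}\label{Eq:estimator}
\hat N(x,z)=\frac1\kappa\,\mathrm{Re}\sum_{j=1}^n c_j\,\Phi(x,z;\delta_j),
\end{equation}
where $\kappa=3\lambda^2\gamma/8\pi$, with $\lambda$ the wavelength and $\gamma$ the natural linewidth. The complex weights $c_j$ are the same in every pixel. They depend only on the target sublevel, the atomic constants, the detunings and the range of field magnitudes.

\section{Theoretical Framework}

We retain four assumptions of Ref.~\cite{Blaznik2025}. The probe is weak and the gas is dilute. Light crosses the cloud along straight rays. The atoms occupy the eigenstates of the local ground-state Hamiltonian, with no coherences between them. Detunings and Zeeman shifts are small compared with the fine structure.

The $p$ sublevels that may be populated are labeled by $m$. Their densities $\rho_m(\bm r)$ are arbitrary, and we write $N_m=\int\rho_m\,dy$ and $N=\sum_mN_m$. The field has magnitude $B(\bm r)$ and makes an angle $\beta(\bm r)$ with the $y$-axis.

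\subsection{Polarizability}

Diagonalizing the hyperfine and Zeeman Hamiltonians of both levels gives a finite list of lines $l$ starting from the $p$ sublevels. Each line has a frequency $\Delta_l(B)$, measured from the same origin as $\delta$, a polarization $q_l\in\{0,\pm1\}$ relative to the local field, and a strength $s_l(B)$. The cycling transition has unit strength.

A sum over excited eigenstates can be evaluated in the uncoupled basis, where the strengths are $\frac23(1+qm_J)$. Hence, at every field,
\begin{equation}\label{Eq:sumrule}
\sum_{l\in m,\;q_l=q}s_l=\tfrac23\bigl(1+q\langle m_J\rangle_m\bigr).
\end{equation}

Let $\hat{\bm e}_q$ be the spherical unit vectors of the local field, and let $P_q$ be the block of $\hat{\bm e}_q\hat{\bm e}_q^\dagger$ transverse to $y$. Each line contributes a Lorentzian to the polarizability. The transverse envelope of the probe thus obeys $\partial_y\bm E=iK\bm E$, with
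\begin{equation}\label{Eq:K}
K=\kappa\sum_m\rho_m\sum_{l\in m}\frac{s_l(B)\,P_{q_l}}{\Delta_l(B)-\zeta},
\qquad \zeta=\delta+\frac{i\gamma}{2}.
\end{equation}
The Jones matrix is the path-ordered exponential of $iK$. Since $K$ does not commute with itself at different $y$, the phases of the elements of $J$ are in general nonlinear in the densities.

\subsection{Magnetic Field Geometry}

The far-detuned model of Ref.~\cite{Blaznik2025} follows by setting every $\Delta_l$ to zero. In the circular basis, $\sum_qP_q$ is the identity and $P_{+1}-P_{-1}=\cos\beta\,\mathrm{diag}(1,-1)$. For sodium in $F=1$ we have $\langle m_J\rangle_m=-m/4$. By Eq.~(\ref{Eq:sumrule}), $J$ is then diagonal, with phases
\begin{equation}\label{Eq:diag}
\phi_\pm=\phi_0\sum_m\int\rho_m\Bigl(1\mp\frac m4\cos\beta\Bigr)dy,
\end{equation}
where $\phi_0=-2\kappa/3\zeta$.

In this model the populations cannot be recovered even if the field is known. Suppose $\cos\beta$ varies along a ray, and choose two disjoint segments over which its averages $a_1$ and $a_2$ differ. Start from a cloud that contains both $m=+1$ and $m=-1$ in each segment. Flip spins uniformly within the segments, so that $\int(\rho_{+1}-\rho_{-1})\,dy$ changes by $\epsilon a_2$ in the first and by $-\epsilon a_1$ in the second. Both phases in Eq.~(\ref{Eq:diag}) are unchanged at every detuning, while $N_{+1}-N_{-1}$ changes by $\epsilon(a_2-a_1)$. No phase mask or other processing can distinguish the two clouds. The missing information has to come from the line frequencies $\Delta_l$.

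\subsection{Accumulated Phase}

We return to Eq.~(\ref{Eq:K}). The propagator obeys $\partial_yJ=iKJ$~\cite{Jones}, so Liouville's formula gives $\partial_y\ln\det J=i\,\mathrm{tr}\,K$. The determinant never vanishes, and $\Phi=\int\mathrm{tr}\,K\,dy$ at any optical thickness.

The traces $\mathrm{tr}\,P_q=1-|\hat{\bm y}\cdot\hat{\bm e}_q|^2$ are the familiar angular factors of the Zeeman effect~\cite{Landi},
\begin{equation}
w_\pi=\sin^2\beta,\qquad w_\sigma=1-\tfrac12\sin^2\beta ,
\end{equation}
for $q=0$ and $q=\pm1$, respectively. For every field direction,
\begin{equation}\label{Eq:identity}
\tfrac12w_\pi+w_\sigma=1 .
\end{equation}
Writing $w_l$ for the factor of line $l$, we obtain
\begin{equation}\label{Eq:nu}
\frac{\Phi}{\kappa}=\sum_m\int dy\,\rho_m\sum_{l\in m}\frac{s_lw_l}{\Delta_l-\zeta}
\equiv\int\frac{d\nu(t)}{t-\zeta}.
\end{equation}
The positive measure $\nu$ is the distribution of line strength over frequency along the ray. By Eqs.~(\ref{Eq:sumrule}) and (\ref{Eq:identity}), its total weight is
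\begin{equation}\label{Eq:mass}
\int d\nu=\tfrac43N .
\end{equation}

The estimator (\ref{Eq:estimator}) acts on this spectrum as a filter,
\begin{equation}\label{Eq:filter}
\hat N=\int f\,d\nu,\qquad f(t)=\mathrm{Re}\sum_{j=1}^n\frac{c_j}{t-\zeta_j}.
\end{equation}
Shaping a response by combining linear measurements is the idea of Backus and Gilbert~\cite{Backus}. Here it gives
\begin{equation}
\hat N=\sum_m\int dy\,\rho_m\bigl[w_\pi R_{m\pi}(B)+w_\sigma R_{m\sigma}(B)\bigr],
\end{equation}
where $R_{ma}=\sum_{l\in(m,a)}s_lf(\Delta_l)$ is summed over the lines of type $a\in\{\pi,\sigma\}$ that start from $m$. By Eq.~(\ref{Eq:identity}), $\hat N$ equals $N_{m_0}$ for every field geometry if
\begin{equation}\label{Eq:design}
2R_{m\pi}(B)=R_{m\sigma}(B)=\delta_{mm_0}
\end{equation}
at the field magnitudes present in the cloud. The field direction no longer appears.

\subsection{Isolated Lines}

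We call a field strength \emph{regular} if each of the $p$ sublevels has a $\pi$ line and a $\sigma$ line that are isolated, in the following sense: $s_l\ne0$, $d\Delta_l/dB\neq0$, and $\Delta_l$ differs from the frequency of every other line. In any bounded range, all but finitely many field strengths are regular.

To see this, note that the Hamiltonians are Hermitian matrices linear in $B$. By Rellich's theorem their eigenvalues and eigenvectors can be chosen real-analytic in $B$~\cite{Kato}. The strengths, slopes and frequency differences are then analytic, and it suffices to check that the relevant ones do not vanish identically. This can be done in the formal limit $B\to\infty$, where
\begin{align}
\hbar\Delta_l={}&\bigl[g_{J'}m_J'-g_Jm_J+g_I(m_I'-m_I)\bigr]\mu_BB\nonumber\\
&-Am_Jm_I+E'_{\rm hf}+O(1/B).
\end{align}
Here primes refer to the excited level, $A$ is the ground-state hyperfine constant, and $E'_{\rm hf}$ is a diagonal element of the excited hyperfine Hamiltonian.

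With $g_J\simeq2$ and $g_{J'}\simeq4/3$, the eight electronic slopes $\pm\frac13,\pm1,\pm\frac53,\pm3$ are distinct. Because $g_I$ is small and nonzero, two lines of equal slope share $m_J$, $m_J'$ and $m_I'-m_I$. If they are different lines, they differ in $m_I$. Their constant terms then differ, since $|A|/2$ exceeds the hyperfine width of the excited level. For sodium these are 443 and 108~MHz~\cite{Steck}, and the inequality holds for all natural alkali isotopes from lithium to cesium. Finally, each sublevel has a $\pi$ and a $\sigma$ line with $m_I'=m_I$, whose limiting strengths and slopes are nonzero.

\subsection{Spin-Resolved Column Densities}\label{Sec:spin}

\paragraph{Cancellation to a given order.}
Let $B_0$ be regular and let $r\geq1$. There are $n=rp$ detunings, common to all sublevels, and weights for each $m_0$, such that
\begin{equation}\label{Eq:order}
|\hat N-N_{m_0}|\le C_r\,N\max|B-B_0|^r
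\end{equation}
for fields in a bounded range. The maximum is taken over the atoms on the ray, and $C_r$ depends on neither the cloud nor the field direction. In particular, three detunings give all three populations of a spin-1 gas exactly on any ray along which $B=B_0$.

For the derivation, let
\begin{equation}
L_{ma}(\zeta;B)=\sum_{l\in(m,a)}\frac{s_l(B)}{\Delta_l(B)-\zeta},
\end{equation}
so that $R_{ma}(B)=\mathrm{Re}\sum_jc_jL_{ma}(\zeta_j;B)$. Consider the $2rp$ rational functions $\partial_B^kL_{ma}(\zeta;B_0)$ with $0\le k<r$. At the isolated line of $(m,a)$, the $k$th of them has a pole of order exactly $k+1$, while the functions belonging to other pairs $(m',a')$ are finite. They are therefore linearly independent and span a real vector space $\mathcal V$ of dimension $2rp$.

Take two independent elements of $\mathcal V$. Their ratio $h$ is a nonconstant rational function that is real on the real axis. If $h(\delta+i\gamma/2)$ were real for infinitely many real $\delta$, then $h(\delta+i\gamma/2)=h(\delta-i\gamma/2)$ would hold identically. This is impossible, because a periodic rational function is constant. Evaluation at $\delta+i\gamma/2$ thus has real rank two on any subspace of $\mathcal V$ of dimension at least two, for all but finitely many $\delta$.

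Choose the detunings one at a time, avoiding these exceptional values. Each choice lowers the dimension of the common kernel by two. After $rp$ choices the evaluation map $\mathcal V\to\mathbb C^{rp}$ is bijective, so every real linear functional on $\mathcal V$ has the form $L\mapsto\mathrm{Re}\sum_jc_jL(\zeta_j)$. We can therefore impose Eq.~(\ref{Eq:design}) at $B_0$ and set the first $r-1$ derivatives of every $R_{ma}$ to zero. This is a nonsingular real linear system of size $2rp$ for the weights. Taylor's theorem then gives Eq.~(\ref{Eq:order}).

\paragraph{A finite range of fields.}
Suppose now that we know only $B_1\le B\le B_2$. Each line sweeps out a band of frequencies, and we denote the union of the bands by $S$. Assume that one $\pi$ line and one $\sigma$ line of $m_0$ have nonzero strength and slope throughout the range, and that each of their bands meets no other band. Every regular field lies inside such a range.

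On these two bands $\Delta_l(B)$ has an analytic inverse $B_l(t)$. Equation~(\ref{Eq:design}) is then solved exactly by the ideal filter
\begin{equation}\label{Eq:ideal}
f_*(t)=\begin{cases}
1/[2s_l(B_l(t))]&\text{on the $\pi$ band},\\
1/s_l(B_l(t))&\text{on the $\sigma$ band},\\
0&\text{elsewhere on $S$}.
\end{cases}
\end{equation}
We show that for \emph{any} $n$ distinct detunings there are weights with
\begin{equation}\label{Eq:exp}
|\hat N-N_{m_0}|\le C\,e^{-2g_0n}\,N .
\end{equation}
The constants $C$ and $g_0>0$ depend only on the atom, its sublevels and $[B_1,B_2]$. They do not depend on the detunings, the cloud or the field geometry.

The argument is of the type used in the theory of rational approximation with prescribed poles~\cite{Walsh}. It requires only that $f_*$ be analytic near $S$. Let $S_d$ be the set of complex numbers within distance $d$ of $S$. Choose $d<\gamma/4$ so small that $f_*$ is holomorphic on a neighborhood of $S_{2d}$ and that $4d$ is less than every gap in $S$. Let $\mathcal C$ be the boundary of $S_{2d}$.

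The complement $\Omega$ of $S_d$ in the Riemann sphere is connected and has a positive Green function $g(\xi,\zeta)$. The two lines $\mathrm{Im}\,\zeta=\pm\gamma/2$, together with $\infty$, form a compact subset of $\Omega$ disjoint from $\mathcal C$. Hence $g(\xi,\zeta)\ge g_0>0$ for all $\xi\in\mathcal C$ and all $\zeta$ on these lines.

By the Hahn--Banach theorem,
\begin{equation}\label{Eq:dual}
\min_{c_j}\max_S|f-f_*|=\int f_*\,d\tau
\end{equation}
for some real signed measure $\tau$ on $S$, of total variation at most one, that annihilates every filter of the form (\ref{Eq:filter}). Its transform $G(\xi)=\int d\tau(t)/(t-\xi)$ is holomorphic in $\Omega$, is bounded there by $1/d$, and vanishes at all $\zeta_j$ and $\bar\zeta_j$. The function
\begin{equation}
\ln\bigl(|G(\xi)|\,d\bigr)+\sum_{j=1}^n\bigl[g(\xi,\zeta_j)+g(\xi,\bar\zeta_j)\bigr]
\end{equation}
is subharmonic in $\Omega$, because these zeros cancel the logarithmic poles of $g$. It is nonpositive on the boundary, and therefore throughout $\Omega$. Thus $|G|\le e^{-2g_0n}/d$ on $\mathcal C$. Cauchy's formula gives
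\begin{equation}
\int f_*\,d\tau=-\frac1{2\pi i}\oint_{\mathcal C}f_*(\xi)\,G(\xi)\,d\xi .
\end{equation}
Since $\hat N-N_{m_0}=\int(f-f_*)\,d\nu$, Eqs.~(\ref{Eq:mass}) and (\ref{Eq:dual}) yield Eq.~(\ref{Eq:exp}) with $C=2|\mathcal C|\max_{\mathcal C}|f_*|/(3\pi d)$, where $|\mathcal C|$ is the length of the contour. The weights are obtained once, from a linear minimax fit of $f$ to $f_*$.

\paragraph{Optimality of linear processing.}
No nonlinear function of the $\Phi(\delta_j)$ has a smaller worst-case error than the best linear one. This follows from Smolyak's duality argument~\cite{Bakhvalov}. A ray is described by a positive measure on the compact set of triples $(m,B,\beta)$. Let $e>0$ be the smallest worst-case value of $|\hat N-N_{m_0}|/N$ over all weights. Duality on this set gives a signed measure of total variation one, with vanishing data and with weight $e$ on $m=m_0$. Its positive and negative parts describe two clouds with identical data. Their values of $N$ add up to one, and their values of $N_{m_0}$ differ by $e$. Any estimate is therefore wrong by at least $eN$ for one of them.

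\subsection{Spin-1 Gases in the Linear Zeeman Regime}\label{Sec:spin1}

For the $F=1$ level of $^{23}$Na or $^{87}$Rb, the bands need not be isolated. In this subsection only, we use the linear Zeeman approximation: shifts are taken to first order in $B$, strengths are taken at zero field, and the nuclear moment is neglected. The range $0<B_1\le B\le B_2$ is otherwise arbitrary. Define $U_m=\int\rho_mw_\sigma\,dy$ and $V_m=\int\rho_mw_\pi\,dy$, so that $N_m=U_m+V_m/2$.

The Land\'e factors are $-1/2$ for the ground level, $2/3$ for the excited levels of the D$_2$ line, and $-1/6$ for $F'=1$ on the D$_1$ line~\cite{Steck}. In units of $\mu_BB/6\hbar$, the line $(m,q)$ is thus shifted by $7m+4q$ on D$_2$ and by $2m-q$ in the $F'=1$ group of D$_1$. Table~\ref{Table:lines} lists the lines we need.

\begin{table}[b]
\caption{Lines from $F=1$ in the linear Zeeman regime. Each entry gives the weight of a line, followed by its shift in units of $\mu_BB/6\hbar$. All lines in a row have the same strength $s$~\cite{Steck}.}
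\label{Table:lines}
\begin{ruledtabular}
\begin{tabular}{lcccc}
Group & $s$ & \multicolumn{3}{c}{Lines}\\
\hline
D$_2$, $F'=0$ & $1/3$ & $U_{\pm1}$: $\pm3$ & $V_0$: $0$ & \\
D$_2$, $F'=1$ & $5/12$ & $U_{\pm1}$: $\pm3$ & $U_0$: $\pm4$ & $V_{\pm1}$: $\pm7$\\
D$_1$, $F'=1$ & $1/12$ & $U_{\pm1}$: $\pm3$ & $U_0$: $\pm1$ & $V_{\pm1}$: $\pm2$
\end{tabular}
\end{ruledtabular}
\end{table}

The sign of a shift does not depend on $B$. Let $\nu_{F'}^\pm$ be the weight of $\nu$ on the blue or red side of the D$_2$ group $F'$, and let $\nu_0^0$ be the unshifted weight for $F'=0$. Then
\begin{gather}
\nu_0^\pm=\tfrac13U_{\pm1},\qquad \nu_0^0=\tfrac13V_0,\nonumber\\
\nu_1^\pm=\tfrac5{12}\,(U_{\pm1}+U_0+V_{\pm1}).\label{Eq:sides}
\end{gather}
The magnetization relative to the local field follows at once:
\begin{equation}
N_{+1}-N_{-1}=\tfrac32(\nu_0^+-\nu_0^-)+\tfrac65(\nu_1^+-\nu_1^-).
\end{equation}

To obtain all three populations we still need $U_0$. If $B_2/B_1<7/4$, the bands with shift $\pm7$ are isolated. They give $V_{\pm1}$, and Eq.~(\ref{Eq:sides}) gives $U_0$.

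The ratio $7/4$ is sharp for determinant data on the D$_2$ line. Consider a cloud with unit column density in each of $m=\pm1$, at $B=B_1$ and $\beta=\pi/2$. Compare it with a cloud at $\beta=0$ that has half a unit in each of $m=\pm1$ at $B_1$ and one unit in $m=0$ at $7B_1/4$. The $\pi$ lines of $m=\pm1$ and the $\sigma$ lines of $m=0$ have the same strengths, namely $0$, $5/12$ and $1/4$ for $F'=0,1,2$. The two clouds therefore have the same $\nu$ but different $N_0$.

Adding the D$_1$ line removes this restriction. Let $\tilde\nu_2$ and $\tilde\nu_1$ be the blue halves of the $F'=1$ groups on D$_2$ and D$_1$, each divided by its strength $s$, with $t$ measured from the zero-field line. The logarithm of a shift is $\ln B$ plus a constant. Both groups contain the same three weights, so $\ln B$ cancels atom by atom in
\begin{equation}\label{Eq:log}
\int\ln t\,(d\tilde\nu_2-d\tilde\nu_1)=U_0\ln4+V_{+1}\ln\tfrac72 .
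\end{equation}
Since $U_0+V_{+1}$ is known from Eq.~(\ref{Eq:sides}), this determines $U_0$, and with it all three $N_m$.

The ideal filters used here are piecewise constant or logarithmic, and they are analytic near the bands because $B_1>0$. The argument of Sec.~\ref{Sec:spin} applies to each D line separately. With $n$ detunings on each, Eq.~(\ref{Eq:exp}) therefore holds for all three populations and for any ratio $B_2/B_1$.

\subsection{Total Column Density}

For the total density we return to the exact level structure, and no isolated lines are needed. By Eq.~(\ref{Eq:mass}), the ideal filter is the constant $3/4$. An upper bound on $B$ confines all lines to a frequency window, which we take to be $[-W,W]$ by shifting the origin. Write $\zeta_j=\frac W2(u_j+1/u_j)$ with $|u_j|<1$, and let $b=\prod_j|u_j|^2$. There are explicit weights for which
\begin{equation}\label{Eq:total}
\frac{|\hat N-N|}{N}\le\varepsilon_n=\frac{2b}{1+b^2}.
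\end{equation}
Far from the window, $\varepsilon_n\simeq2\prod_j(W/2\delta_j)^2$.

The construction uses the classical Chebyshev--Markov rational function~\cite{Borwein}. Put $t=\frac W2(u+1/u)$ and
\begin{equation}
\mathcal B(u)=\prod_{j=1}^n\frac{(u-u_j)(u-\bar u_j)}{(1-u_ju)(1-\bar u_ju)} .
\end{equation}
Since $\mathcal B(1/u)=1/\mathcal B(u)$, the combination $\mathcal T=(\mathcal B+1/\mathcal B)/2$ is a real rational function of $t$. Its poles are simple and lie at $\zeta_j$ and $\bar\zeta_j$. On the window $|u|=|\mathcal B|=1$, so $|\mathcal T|\le1$. At infinity $u=0$, so $\mathcal T=1/\varepsilon_n$. The function $f=\frac34(1-\varepsilon_n\mathcal T)$ thus has the form (\ref{Eq:filter}), with $c_j$ equal to twice its residue at $\zeta_j$. Equation~(\ref{Eq:total}) follows from Eq.~(\ref{Eq:mass}).

This error is optimal when only the window is known. As $u$ traverses half the unit circle, the phase of $\mathcal B$ increases by $2\pi n$. Hence $\mathcal T$ alternates between $+1$ and $-1$ at points $t_0<\dots<t_{2n}$. Assign to them the weights
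\begin{equation}
\tau_k=\frac{\prod_j|t_k-\zeta_j|^2}{\prod_{i\ne k}(t_k-t_i)},
\end{equation}
which also alternate in sign. Each sum $\sum_k\tau_k/(t_k-\zeta_j)$ is a divided difference of order $2n$ of a polynomial of degree $2n-1$, and so it vanishes. The positive and negative weights therefore define two spectra with identical data. Our estimator returns $(1+\varepsilon_n)N$ for one and $(1-\varepsilon_n)N$ for the other. Their column densities are thus in the ratio $(1-\varepsilon_n)/(1+\varepsilon_n)$, and no estimate has a relative error below $\varepsilon_n$ for both.

\section{Comparison to the Ioffe--Pritchard Experiment}

The displacement that was simulated in Ref.~\cite{Blaznik2025} can be derived in closed form from Eq.~(\ref{Eq:diag}). Let the axes of the quadrupole field, of gradient $B'$, be rotated by an angle $\psi$ relative to the probe. We neglect gravity and the transverse dependence of the curvature terms. Then $B_y=B'(x\sin2\psi-y\cos2\psi)$ and $B^2=B_z^2(z)+B'^2(x^2+y^2)$, so that
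\begin{equation}
\cos\beta=\frac{1}{B'}\bigl(\sin2\psi\,\partial_x-\cos2\psi\,\partial_y\bigr)B .
\end{equation}
In equilibrium, a gas in $m=-1$ with pressure $P$ obeys $\nabla P=-\mu\rho\nabla B$, where $\mu=\mu_B/2$. This force balance also underlies the virial theorem for trapped gases~\cite{Thomas}. It makes $\rho\cos\beta$ a derivative of $P$, and the $y$-derivative integrates to zero. Hence
\begin{equation}
\phi_\pm=\phi_0\Bigl[N\mp\frac{\sin2\psi}{4\mu B'}\,\partial_x\!\int P\,dy\Bigr].
\end{equation}
For a classical gas $P=\rho k_BT$, and
\begin{equation}\label{Eq:shift}
\phi_\pm=\phi_0\,(1\mp\ell\,\partial_x)N,\qquad \ell=\frac{k_BT\sin2\psi}{4\mu B'} .
\end{equation}
The centroids move by $\pm\ell$, independently of the bias field and without a harmonic approximation. The transfer function from $N$ to $\phi_\pm/\phi_0$ is $1\mp ik_x\ell$. It agrees with a translation to first order, which explains the usefulness of a linear phase mask. Its modulus exceeds one for $k_x\ell\ne0$, so no phase mask inverts it exactly.

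With $B'=11.4$~G/mm, Eq.~(\ref{Eq:shift}) gives $\ell/T=0.65\sin2\psi$~$\mu$m/$\mu$K. The field printed in Ref.~\cite{Blaznik2025} has $\psi=0$, for which the displacement vanishes. Within this model, the observed effect therefore calls for rotated quadrupole axes. At 30~$\mu$K and $\psi=45^\circ$, the two images are separated by $2\ell=39$~$\mu$m. The simulated value quoted there is about $\pm40$~$\mu$m, which matches this separation but is twice our displacement per image. We cannot trace this difference without the original simulation.

For the same atoms in any field up to 5~G, the Zeeman shifts are at most $3\mu_BB/h\simeq21$~MHz. All lines, including the field-induced ones to $F'=3$, then lie between $-37$ and $+114$~MHz from the $F'=1$ resonance. The detuning of $-175$~MHz used in the experiment gives $|u_j|^2<1/29$, as does any detuning at least as far from the window. By Eq.~(\ref{Eq:total}), two such detunings limit the systematic error of the total density to $0.24\%$, and three limit it to $10^{-4}$. These bounds hold for every field geometry and every mixture of the three sublevels.

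The bounds above do not include noise. Suppose that the cloud is nearly transparent, so that $J$ is unitary, and that each element of $J$ has independent noise $\eta$ per quadrature. Since $d\Phi=-i\,\mathrm{tr}(J^{-1}dJ)$, the noise in $\hat N$ is $(\eta/\kappa)(2\sum_j|c_j|^2)^{1/2}$. Cancellation to high order can require large weights, so in practice noise limits the useful value of $n$.

A leading-order estimate shows that the cost is modest when the strong lines are well resolved. Probe the chosen $\pi$ and $\sigma$ lines at $\Delta_l\pm\Lambda$, with $\Lambda$ large compared with $\gamma$ and the bandwidths but small compared with the line spacing. The weights $\mp\Lambda f_*/2$ give $f\simeq f_*\Lambda^2/[\Lambda^2-(t-\Delta_l)^2]$. For the high-field strengths $2/3$ and $1$, the noise is $5/4$ times that of one exposure on a cycling transition at detuning $\Lambda$. The eight exposures scatter at most $7/3$ times as many photons per atom. At equal scattering, the noise is thus larger by less than a factor of two.

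The situation is different when the Zeeman shifts are below the linewidth. As $B\to0$, an atom in $m$ becomes optically identical to an atom in $-m$ in the reversed field. The noise in the populations must then diverge for any linear-optical method that does not know the field direction. At the 2~G bias field of Ref.~\cite{Blaznik2025}, we therefore expect the total density to be the practical observable.

\section{Conclusion}

We have shown that magnetic aberrations can be removed from polarization-resolved holograms without a map of the field. The reconstruction is a pixelwise weighted sum of log-determinants of the Jones matrix. It allows any field direction along the ray and any optical thickness, and it includes Zeeman shifts and polarization mixing. Its systematic error decreases exponentially with the number of detunings.

For the total density, an upper bound on the field magnitude suffices. For individual sublevels, the magnitude must lie in a range over which two bands remain isolated, except for the spin-1 gases of Sec.~\ref{Sec:spin1}, where any nonzero range within the linear Zeeman regime is allowed. The spin-resolved scheme is best suited to fields that resolve the Zeeman lines. Diffraction inside the cloud and coherences between sublevels lie outside the present treatment.

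\end{document}
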